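\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\EI}{\mathbb E_{\mathcal I}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{On the Classification of Physical Measures in Gauge Theories\\ above Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Euclidean invariant, reflection positive and ergodic measures on the space of generalized connections over $\R^d$, $d\ge3$, under the single further assumption that short loops have holonomy close to the identity. The structure group is an arbitrary compact Lie group. After a gauge transform, the parallel transports along the edges of any polygonal graph are independent increments of a L\'evy process indexed by length. Hence no such measure describes a force between charges, let alone confinement, and the only one with a continuous time evolution is flat. We also show that, on this space, the continuum limit of Wilson's lattice theory in three and four dimensions is the kinematical Ashtekar-Lewandowski measure.
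\end{abstract}

\section{Introduction}

The most direct way to formulate a Euclidean gauge theory is to make the parallel transport along every path a random element of the structure group $G$. This amounts to giving a measure on the space $\Ab/\Gb$ of generalized connections modulo gauge transforms \cite{AI}. That space is compact and carries a canonical kinematical measure $\mu_0$, due to Ashtekar and Lewandowski \cite{AL1}. In 1994 Ashtekar, Lewandowski, Marolf, Mour\~ao and Thiemann proposed it as the setting for constructive gauge theory in any dimension \cite{ALMMT1}. Axioms of Osterwalder-Schrader type and a reconstruction theorem followed \cite{ALMMT2,AMMT}.

In two dimensions this programme works. The Yang-Mills measure exists \cite{Dr,ALMMT2}, and it belongs to a large family of holonomy fields built from L\'evy processes indexed by area \cite{Le,Ga}. Fleischhack \cite{Fl} proved that it is purely singular with respect to $\mu_0$. He traced the singularity mainly to a property he called \emph{geometrical regularity}: the holonomy of a shrinking loop tends to the identity. He proposed regularity as a principle for continuum theories in any dimension, with confining theories that obey an area law as the main intended examples.

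Above two dimensions no example with nontrivial dynamics has been found. For Yang-Mills theory there is a familiar heuristic reason. The field should resemble the free field at short distances, and the free field cannot be integrated along curves when $d\ge3$. For this reason the state spaces of Cao and Chatterjee \cite{CC} and of Chandra, Chevyrev, Hairer and Shen \cite{CCHS} use smoothed Wilson loops. But the heuristic presupposes Gaussian short-distance behaviour. It says nothing about finite groups, about theories that stay strongly coupled, or about an area law valid on all scales.

The model-independent results known to us do not settle the matter either. Reflection positivity forces the static potential to grow at most linearly \cite{Se} and to be increasing and concave \cite{Ba}, but a linear potential has all these properties. A relativistic theory has no observables at a point \cite{Wi}, and related results hold for certain flat submanifolds \cite{Dri}. A loop in $\R^3$, however, lies in no subspace of codimension two, and its edges are not gauge invariant. Sahlmann's non-existence results \cite{Sa} concern a different requirement, the representation of flux operators.

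\subsection*{Problems Treated in this Article}

We consider the following questions for $d\ge3$.

\begin{question}
Which geometrically regular measures satisfy the Osterwalder-Schrader axioms?
\end{question}
\begin{question}
Does any of them describe confinement?
\end{question}
\begin{question}
Which measure on $\Ab/\Gb$ results from Wilson's lattice regularization in three and four dimensions? Is it singular with respect to $\mu_0$?
\end{question}

Our main result, Theorem \ref{thm:main}, answers the first question. Take a symmetric L\'evy process on $G$, and give the edges of each graph independent parallel transports, an edge of length $t$ having the law of the process at time $t$. We call the resulting measure on $\Ab/\Gb$ a \emph{length measure}. For Brownian motion these are the heat-kernel measures of \cite{AL2}. We prove:
\begin{quote}
\emph{For $d\ge3$ and every compact Lie group, the Euclidean invariant, reflection positive, ergodic and geometrically regular measures are exactly the length measures.}
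\end{quote}
We assume no action, no Markov property, no independence and no rate in the regularity condition.

The answer to the second question is therefore no. The static potential is constant, and disjoint Wilson loops are independent. Such complete independence was set aside in \cite{Fl} as too restrictive, because it leaves no dynamics. It turns out to be forced. If one adds the continuity axiom of \cite{AMMT}, or the stochastic continuity that is standard in two dimensions \cite{Le}, only the flat connection remains.

The third question is answered by Theorem \ref{thm:lattice}. With the physical scaling of the coupling, the lattice measures converge to $\mu_0$ itself.

The paths in this article are polygonal. A measure defined on a larger class of paths, such as the piecewise analytic ones, restricts to polygons, and our results describe that restriction. They do not obstruct constructions that use smeared or renormalized observables.

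\subsection*{Outline}

\begin{itemize}
\item Section \ref{sec:prelim} states the axioms, and Section \ref{sec:rp} derives correlation estimates from reflection positivity.
\item Section \ref{sec:small} shows that regularity improves itself to a H\"older bound for small triangles.
\item Section \ref{sec:flat} is the core of the proof. It extracts a flat connection from the random one and uses it to fix the gauge.
\item Section \ref{sec:class} proves independence in this gauge and obtains the classification.
\item Section \ref{sec:lattice} treats Wilson's theory and is independent of Sections \ref{sec:rp}--\ref{sec:class}.
\item Section \ref{sec:concl} and the appendix discuss the hypotheses.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized Connections}

Throughout, $d\ge3$ and $G$ is a closed subgroup of $U(N)$, not necessarily connected. We write $\tr$ for the normalized trace and $|X|^2=\tr X^*X$. This norm is invariant under multiplication by unitaries, and $|X|\le\|X\|_\op\le\sqrt N\,|X|$.

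A \emph{generalized connection} is a map $h:\R^d\times\R^d\to G$ with $h(x,y)h(y,z)=h(x,z)$ for all collinear $x,y,z$. Here $h(x,y)$ is the parallel transport along the segment $[x,y]$. For a polygonal path $\gamma$, the transport $h(\gamma)$ is the ordered product over its segments. The generalized connections form a compact space $\Ab$. The group $\Gb$ of all maps $g:\R^d\to G$ acts on it by $h(x,y)\mapsto g_x^{-1}h(x,y)g_y$.

A \emph{graph} is a finite set of oriented segments that meet at most in endpoints. A \emph{cylindrical function} is a continuous function of the transports along the edges of some graph. By a measure we mean a regular Borel probability measure. Measures on $\Ab$ correspond to consistent families of laws on graphs, and the cylindrical functions are dense in $L^2$. Measures on $\Ab/\Gb$ are identified with gauge-invariant measures on $\Ab$. For $\mu_0$, the transports along the edges of a graph are independent and Haar distributed.

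We write $\E$ for expectation. For matrix-valued functions we put $\langle F,F'\rangle=\E\tr F^*F'$ and $\|F\|^2=\langle F,F\rangle$, and $\|F\|_\infty$ is the essential supremum of the operator norm. Each identity between functions is meant almost surely, with a null set that may depend on its parameters.

An isometry $\phi$ of $\R^d$ acts on functions by the substitution $\tau_\phi h(x,y)=h(\phi x,\phi y)$. For the translation by $a$ we write $\tau_a$. For a closed half-space $H$, let $H'$ be the opposite closed half-space and $\theta_H$ the action of the reflection in $\partial H$. Let $L^2_H$ be the space of square-integrable functions measurable with respect to the $h(x,y)$ with $x,y\in H$.

\subsection{The Axioms}

\begin{definition}\label{def:axioms}
A gauge-invariant measure $\mu$ on $\Ab$ is \textbf{physical} if it has the following properties.
\begin{itemize}
\item[(E)] $\mu$ is invariant under all isometries.
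\item[(P)] $\langle\theta_HF,F\rangle\ge0$ for all $H$ and all $F\in L^2_H$.
\item[(V)] Every $L^2$-function invariant under all gauge transforms and all isometries is constant.
\end{itemize}
It is \textbf{regular} if
\begin{itemize}
\item[(R)] $\omega(s):=\sup\|h(\alpha)-1\|$ tends to $0$ as $s\to0$, where the supremum runs over all simple closed polygons $\alpha$ of length at most $s$.
\end{itemize}
\end{definition}

Axiom (V) expresses uniqueness of the vacuum and follows from the clustering axiom of \cite{AMMT}. Axiom (P) includes functions that carry charges at points of $\partial H$. This is the form of reflection positivity that lattice gauge theories have \cite{OS} and that underlies the static potential; see also \cite{FOS}. For abelian $G$, or if planar connections are almost surely generic, it follows from positivity for gauge-invariant functions alone (Proposition \ref{prop:weak}).

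Since $\|h(\alpha)-1\|^2=2-2\re\E\tr h(\alpha)$, condition (R) is the geometrical regularity of \cite{Fl}, taken in a faithful representation and without a prescribed rate. An area law and a length law both imply it. We do not assume that $\tau_\phi$ depends continuously, or even measurably, on $\phi$.

\subsection{Length Measures}

By a \emph{symmetric semigroup} we mean a weakly continuous family $\nu=(\nu_t)_{t\ge0}$ of probability measures on $G$, each invariant under $g\mapsto g^{-1}$, with $\nu_s*\nu_t=\nu_{s+t}$ and $\nu_0=\delta_1$.

\begin{definition}
Let $\nu$ be a symmetric semigroup. On any graph, take independent variables $k(e)$ of law $\nu_{|e|}$ for the edges and $g_x$ of Haar law for the vertices. Put $h(e)=g_x^{-1}k(e)g_y$ for the edge $e$ from $x$ to $y$. These laws are consistent and define the \textbf{length measure} $\mu_\nu$.
\end{definition}

\begin{lemma}\label{lem:easy}
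Every length measure is physical and regular.
\end{lemma}
\begin{proof}
Gauge invariance and (E) are clear. Let $F$ be cylindrical over a graph in $H$, and condition on the variables $g_x$, $k(e)$ that lie in $\partial H$. Then $F$ and $\theta_HF$ become independent and identically distributed, which gives (P). A cylindrical function is independent of its distant translates, which gives (V). The holonomy of a simple closed polygon of length $L$ is conjugate to a variable of law $\nu_L$, which gives (R).
\end{proof}

\section{Consequences of Reflection Positivity}\label{sec:rp}

In this section the measure on $\Ab$ is only required to satisfy (E) and (P). It need not be gauge invariant.

\subsection{Localization and Symmetry}

\begin{definition}
A function is \textbf{localized} in a closed convex set $K$ if it belongs to $L^2_H$ for every closed half-space $H\supseteq K$.
\end{definition}

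This property is preserved by linear combinations, $L^2$-limits and products of bounded functions.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $F\in L^2_H\cap L^2_{H'}$, then $\theta_HF=F$.
\item A function localized in a line is invariant under all isometries that fix the line pointwise.
\item If $F\in L^2$ and $\tau_aF=F$ for one $a\neq0$, then $F$ is invariant under all isometries and lies in every $L^2_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The function $F'=F-\theta_HF$ lies in $L^2_H$, so $0\le\langle\theta_HF',F'\rangle=-\|F'\|^2$.

2. These isometries are products of reflections in hyperplanes that contain the line.

3. Suppose $\partial H$ is not parallel to $a$. A cylindrical approximation of $F$ can be moved into $H$ by some $\tau_{ja}$, $j\in\Z$, without changing its distance from $F$. Thus $F\in L^2_H$. Likewise $F\in L^2_{H'}$, so $\theta_HF=F$. Now use the following fact:
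\begin{equation}\label{eq:generate}
\parbox{0.82\textwidth}{The reflections in those hyperplanes through a point $p$ that are not parallel to $a$ generate all isometries fixing $p$.}
\end{equation}
Indeed, a reflection with normal $e\perp a$ is conjugate, by the reflection with normal $e+a$, to a reflection whose normal is not orthogonal to $a$. Hence $F$ is invariant under all isometries. The first step now applies to every $H$.
\end{proof}

Let $\EI$ be the conditional expectation on the events that are invariant under all isometries. Part 3 and von Neumann's ergodic theorem give
\begin{equation}\label{eq:neumann}
\frac1n\sum_{j=1}^n\tau_{ja}f\longrightarrow\EI f\quad\text{in $L^2$, for every $a\ne0$.}
\end{equation}
In particular, $\EI f=\E f$ if the measure is physical and $f$ is gauge invariant.

\subsection{Radial Functions}

We use the following classical result \cite[Chapter 4, \S4]{BCR}. If $C$ is a bounded function on $[0,\infty)$ and the kernel $C(s+t)$ is positive semidefinite, then
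\begin{equation}\label{eq:laplace}
C(t)=\int_{[0,\infty)}e^{-tx}\,d\sigma(x)\qquad(t>0)
\end{equation}
for a positive measure $\sigma$ of mass $C(0+)\le C(0)$. No continuity of $C$ has to be assumed.

For $A=0$ the next lemma is a Euclidean form of the absence of point fields \cite{Wi}. We need a version that tolerates errors.

\begin{lemma}\label{lem:radial}
Let $C:[0,\infty)\to[-1,1]$ be such that $C(s+t)$ is positive semidefinite. Write $\bar a=(-a_1,a_2)$ for $a\in\R^2$. Suppose that some positive semidefinite kernel $K$ on the half-plane $\{a_1\ge0\}$ satisfies
\[
\bigl|K(a,b)-C(|b-\bar a|)\bigr|\le A\,(|a|+|b|)^{1/3}.
\]
Then $0\le C(0+)-C(r)\le Br^{1/9}$ for all $r>0$, where $B$ depends only on $A$. If $A=0$, then $C$ is constant on $(0,\infty)$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{eq:laplace}. Regard $C$ as a radial function on $\R^2\setminus\{0\}$. By \eqref{eq:laplace}, its partial derivatives of order $j$ are bounded by $c_j|x|^{-j}$ with universal $c_j$.

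Let $0<\eta\le\frac14$. Put $f_a=-4$ at the point $(r/2,0)$, and $f_a=1$ at its four neighbours at distance $\eta r$ in the coordinate directions. Taylor's formula gives
\[
\sum_{a,b}f_af_b\,C(|b-\bar a|)=(\eta r)^4\Delta^2C(r)+O(\eta^6)
\]
with a universal constant. Since $\sum f_af_bK(a,b)\ge0$, we get
\begin{equation}\label{eq:bilap}
r^4\Delta^2C(r)\ge-c\,\bigl(\eta^2+A\eta^{-4}r^{1/3}\bigr).
\end{equation}
For $r\le1$ choose $\eta=\frac14r^{1/18}$. For $r\ge1$ use the derivative bounds directly. In both cases $r^4\Delta^2C(r)\ge-c(A)\,r^{1/9}$.

Since $\Delta^2r^\kappa=\kappa^2(\kappa-2)^2r^{\kappa-4}$, the function $D=C+Br^{1/9}$ satisfies $\Delta^2D\ge0$ for a suitable $B=B(A)$. A radial function on the punctured plane is subharmonic exactly when it is convex in $\log r$. Thus $\Delta D$ is convex in $\log r$. It tends to $0$ at infinity, so $\Delta D\ge0$. Then $D$ is convex in $\log r$ and bounded as $r\to0$, hence nondecreasing. This gives $D(r)\ge D(0+)=C(0+)$.

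If $A=0$, let $\eta\to0$ in \eqref{eq:bilap} and repeat the argument with $B=0$.
\end{proof}

\subsection{Correlations}

\begin{lemma}\label{lem:lines}
Let $f,f'$ be localized in a line $\ell$, with $\EI f=\EI f'=0$. Then $\langle f,\tau_af'\rangle=0$ for every vector $a\neq0$ not parallel to $\ell$.
\end{lemma}
\begin{proof}
By translating $f'$ along $\ell$ we may assume $a\perp\ell$. By polarization we may assume $f'=f$ and $\|f\|\le1$. By Lemma \ref{lem:local}, $\langle f,\tau_af\rangle=C(|a|)$ depends only on $|a|$, and it is real because $a$ and $-a$ give the same value.

Since $d\ge3$, there is a plane $\R^2\subseteq\ell^\perp$. Let $H$ be the half-space with $\ell\subseteq\partial H$ whose inner normal is the first basis vector of this plane. For $a_1,b_1\ge0$ the kernel $\langle\theta_H\tau_af,\tau_bf\rangle=C(|b-\bar a|)$ is positive semidefinite by (P). By Lemma \ref{lem:radial}, $C$ is constant on $(0,\infty)$. By \eqref{eq:neumann} the constant is $0$.
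\end{proof}

The next bound is of K\"all\'en-Lehmann type.

\begin{lemma}\label{lem:decay}
Let $f$ be real, invariant under $O(d)$ and localized in the closed ball of radius $r$ about $0$, with $\EI f=0$. Then $\langle f,\tau_xf\rangle\le2r\|f\|^2/|x|$ for $|x|>2r$.
\end{lemma}
\begin{proof}
Write $\langle f,\tau_xf\rangle=C(|x|)$ and restrict $x$ to a subspace $\R^3$. By (P), the kernel $C(|b-\bar a|)$ is positive semidefinite on $\{a\in\R^3:a_1\ge r\}$, where the bar reverses the first coordinate. Hence $C(2r+\cdot)$ has the form \eqref{eq:laplace}. By \eqref{eq:neumann} it tends to $0$ at infinity.

Test the kernel with a discrete Laplacian centred at $(t/2,0,0)$ and let the step go to zero. This gives $\Delta^2C(t)\ge0$ for $t>2r$, with the Laplacian of $\R^3$. For $q(t)=tC(t)$ this says $q''''\ge0$. By \eqref{eq:laplace}, $q''\to0$ at infinity, so $q''\ge0$. Since $q(t)/t\to0$, the convex function $q$ is nonincreasing. Thus $q(t)\le q(2r+)\le2r\|f\|^2$.
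\end{proof}

\section{Small Holonomies}\label{sec:small}

In this section and the next, $\mu$ is physical and regular. We shall twice use the argument of Alaoglu and Birkhoff: for any group of unitary operators, the element of least norm in the closed convex hull of an orbit is invariant.

Lemma \ref{lem:radial} requires a rate, which (R) does not supply. We obtain one by attaching many copies of a small triangle to one short loop.

\begin{proposition}\label{prop:triangle}
There is a constant $A$ such that, for all $x,y,z\in\R^d$,
\[
\|h(x,y)h(y,z)h(z,x)-1\|\le A\,\bigl(\operatorname{diam}\{x,y,z\}\bigr)^{1/3}.
\]
\end{proposition}
\begin{proof}
We may assume that the triangle is nondegenerate, that $x=0$, and that its diameter $r$ is small. Let $X$ be its holonomy, $Z=|X-1|^2\le4$ and $p=\E Z$. An integer $n$ will be chosen below.

\emph{Step 1: Translates are weakly correlated.} Let $\bar Z$ be the element of least norm in the closed convex hull of $\{\tau_RZ:R\in O(d)\}$. It is invariant under $O(d)$, gauge invariant and localized in the ball of radius $r$. It has mean $p$, and $\|\bar Z\|^2\le\|Z\|^2\le4p$. Choose a finite convex combination $Z'=\sum_iw_i\tau_{R_i}Z$ with $\|Z'-\bar Z\|\le1/n$.

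Choose a unit vector $e$ that lies in none of the planes of the triangles transformed by the $R_i$. Put $x_j=4jre$. Lemma \ref{lem:decay}, applied to $\bar Z-p$, gives
\begin{equation}\label{eq:lln}
\Bigl\|\frac1n\sum_{j=1}^n\tau_{x_j}Z'-p\Bigr\|\le\frac1n+\Bigl(\frac{4p(2+\log n)}n\Bigr)^{1/2}.
\end{equation}

\emph{Step 2: A short loop through many triangles.} Let $\gamma$ run straight from $0$ to $x_{n+1}$, with an optional detour at each of $x_1,\dots,x_n$. The detour at $x_j$ goes once around one of the transformed triangles, translated by $x_j$. Let $\gamma'$ return from $x_{n+1}$ to $0$ along the other three sides of a rectangle of width $2r$.

The loop $[0,x_{n+1}]\gamma'$ is simple. The loop $\gamma\gamma'$ is simple except for double points at the $x_j$. We remove each double point by cutting off the corner at which $\gamma$ enters the detour. This shortens the loop and multiplies its holonomy by conjugates of holonomies of arbitrarily small triangles, which by (R) causes an arbitrarily small error. Both loops have length at most $23nr$. Therefore
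\[
\|h(\gamma)h(x_{n+1},0)-1\|\le2\omega(23nr).
\]

Now average over the detours, independently for each $j$. Take no detour with probability $\frac12$, and the $i$-th triangle with probability $\frac12w_i$. We obtain $\|M-1\|\le2\omega(23nr)$ for
\[
M=\prod_{j=1}^nh(0,x_j)\,M_j\,h(x_j,0),\qquad M_j=\sum_iw_i\,\frac{1+\tau_{x_j}\tau_{R_i}X}2.
\]
The inequality of arithmetic and geometric means, convexity, and the identity $|1+X|^2=4-Z$ give
\[
|\det M_j|^{2/N}\le|M_j|^2\le1-\tfrac14\tau_{x_j}Z'.
\]
Hence $|\det M|^{2/N}\le\exp\bigl(-\frac14\sum_j\tau_{x_j}Z'\bigr)$.

\emph{Step 3: Conclusion.} By (R) and Chebyshev's inequality there is $s_0>0$, depending only on $\omega$ and $N$, such that $\|M-1\|\le2\omega(s_0)$ implies $|\det M|^{2/N}\ge e^{-1/4}$ with probability at least $\frac12$. Take $n=\lfloor s_0/(23r)\rfloor$. Then $\sum_j\tau_{x_j}Z'\le1$ with probability at least $\frac12$. So the left side of \eqref{eq:lln} is at least $(p-1/n)/\sqrt2$. It follows that $p\le c\,(2+\log n)/n\le A^2r^{2/3}$.
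\end{proof}

\section{Construction of a Flat Connection}\label{sec:flat}

\subsection{Idea}

Lemma \ref{lem:lines} says that quantities on parallel lines are uncorrelated. Applied to $h(x,y)$ it is empty, since gauge invariance already makes these correlations vanish. To compare two parallel edges one must join their ends by further transports.

These junctions spoil the argument only through the holonomies of small triangles. The resulting error is controlled by Proposition \ref{prop:triangle}, and \emph{it does not depend on the length of the edges}. After averaging over nearby parallel paths, we therefore get a transport that is close to the identity around long thin rectangles, however long they are. Reflection positivity then forces this averaged transport to be flat.

\subsection{Line Operators}

A matrix-valued function has \emph{type} $(x,y)$ if every gauge transform acts on it by $F\mapsto g_x^{-1}Fg_y$. On functions of this type define the unitary operators
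\[
U_aF=h(x,x+a)\,(\tau_aF)\,h(y+a,y).
\]
For parallel $a,b$ we have $U_aU_b=U_{a+b}$. In general $U_aU_bF$ arises from $U_{a+b}F$ by multiplying with the holonomy of a triangle on each side. Proposition \ref{prop:triangle} gives
\begin{equation}\label{eq:almost}
\|U_aU_bF-U_{a+b}F\|\le2A\,(|a|+|b|)^{1/3}\,\|F\|_\infty.
\end{equation}
Moreover $U_a(F^*)=(U_aF)^*$, and $U_a(FF')=(U_aF)(U_aF')$ if $F$ and $F'$ have types $(x,y)$ and $(y,z)$.

\begin{definition}
A \textbf{line operator} on a line $\ell$ is a bounded function of type $(x,y)$, with $x,y\in\ell$, that is localized in $\ell$. It is \textbf{steady} if $\|U_aF-F\|\to0$ as $a\to0$ with $a\perp\ell$.
\end{definition}

Adjoints, and sums and products of matching type, of steady line operators on $\ell$ are steady. For any line operator and $a\perp\ell$, Lemma \ref{lem:local} shows that $C_F(|a|):=\langle F,U_aF\rangle$ depends only on $|a|$ and is real.

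\begin{proposition}\label{prop:uniform}
There is a constant $B$, depending only on $\mu$, such that every line operator $F$ on $\ell$ with $\|F\|_\infty\le1$ satisfies
\begin{equation}\label{eq:uniform}
0\le C_F(0+)-C_F(r)\le Br^{1/9}\qquad(r>0).
\end{equation}
If $F$ is also steady, then $\|U_aF-F\|^2\le2B|a|^{1/9}$ for all $a\perp\ell$.
\end{proposition}
\begin{proof}
Choose $\R^2\subseteq\ell^\perp$ and $H$ as in Lemma \ref{lem:lines}. For $a_1\ge0$ we have $U_aF\in L^2_H$ and $\theta_HU_aF=U_{\bar a}F$. Hence
\[
K(a,b)=\langle U_{\bar a}F,U_bF\rangle=\langle F,U_{-\bar a}U_bF\rangle
\]
is positive semidefinite. For $a=(s,0)$ and $b=(t,0)$ it equals $C_F(s+t)$. In general it differs from $C_F(|b-\bar a|)$ by at most $2A(|a|+|b|)^{1/3}$, by \eqref{eq:almost}. Lemma \ref{lem:radial} gives \eqref{eq:uniform}.

Finally, $\|U_aF-F\|^2=2C_F(0)-2C_F(|a|)$, and steadiness means $C_F(0)=C_F(0+)$.
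\end{proof}

\subsection{The Averaged Transport}

The transport $h(x,y)$ need not be steady; for a nontrivial length measure it is not. We make it steady by averaging over nearby paths and projecting back to the unitary group. This is a limiting form of the smearing of links used in lattice computations \cite{APE}.

Fix $T>0$ with $7\omega(3T)<N^{-1/2}$.

\begin{lemma}\label{lem:u}
For $|x-y|\le T$ there are $U(N)$-valued steady line operators $u(x,y)$ of type $(x,y)$, localized in $[x,y]$, such that $u(x,x)=1$ and
\[
u(y,x)=u(x,y)^*,\qquad\tau_\phi u(x,y)=u(\phi x,\phi y),\qquad\|u(x,y)-h(x,y)\|\le2\omega(3|x-y|).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Averaging.} Let $x\neq y$, let $\ell$ be the line through them, and put $F=h(x,y)$. For a finite set $S\subset\ell^\perp$ let $F_S$ be the average of $U_aF$ over $a\in S$.

Let $\varepsilon\le1$. For distinct $a,b\perp\ell$ of length at most $\varepsilon$, the bounds \eqref{eq:almost} and \eqref{eq:uniform} give $\langle U_aF,U_bF\rangle=C_F(0+)+O(\varepsilon^{1/9})$. Suppose $S$ and $S'$ each consist of at least $n$ such vectors. Then coinciding pairs make up at most the fraction $1/n$ of $S\times S'$, and the same holds for $S\times S$ and $S'\times S'$. Hence
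\begin{equation}\label{eq:cauchy}
\|F_S-F_{S'}\|^2\le c\,\varepsilon^{1/9}+4/n.
\end{equation}
So $F_S$ converges in $L^2$ as $\varepsilon\to0$ and $n\to\infty$, and the limit $m=m(x,y)$ does not depend on the choice of the sets.

It follows that $m$ has type $(x,y)$, that $\|m\|_\infty\le1$, that $m(y,x)=m(x,y)^*$, and that $\tau_\phi m(x,y)=m(\phi x,\phi y)$. Given $H\supseteq[x,y]$, we may use only vectors $a$ with $H+a\subseteq H$. Thus $m$ is localized in $[x,y]$. Since $U_aF$ and $F$ differ by the holonomy of a rectangle,
\[
\|m-h(x,y)\|\le\omega(3|x-y|).
\]
For $b\perp\ell$, compare $U_bF_S$ with $F_{S+b}$ by \eqref{eq:almost}, and $F_{S+b}$ with $F_S$ by \eqref{eq:cauchy}. In the limit this gives $\|U_bm-m\|=O(|b|^{1/18})$. So $m$ is steady.

\emph{Step 2: The singular values of $m$ are deterministic.} For each $j\geq1$ the function $f=\tr(mm^*)^j$ is gauge invariant and localized in $\ell$. Steadiness gives $\tau_af\to f$ as $a\to0$ with $a\perp\ell$. By Lemma \ref{lem:lines}, $f-\E f$ is orthogonal to its translates by such $a\ne0$. Hence $f=\E f$, and the spectrum of $mm^*$ is almost surely constant.

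Since $\|m-h(x,y)\|<N^{-1/2}$, we have $\|m-h(x,y)\|_\op<1$ with positive probability. On that event $m$ is invertible. So the constant spectrum does not contain $0$.

\emph{Step 3: The unitary part.} Put $u(x,y)=(mm^*)^{-1/2}m$. By Step 2 this equals $P(mm^*)m$ for a fixed polynomial $P$. Hence it is steady, of type $(x,y)$ and localized in $[x,y]$. The two symmetry relations are inherited from $m$. The unitary factor in the polar decomposition is the unitary matrix nearest to $m$ in the norm $|\cdot|$. Thus $|u(x,y)-m|\le|h(x,y)-m|$, which gives the last bound.
\end{proof}

We do not yet know that $u$ is multiplicative, even along a line.

\subsection{Flatness}

Fix a point $p$ and a vector $b\neq0$ with $2B|b|^{1/9}<1/N$. Put $q=p+b$. For $v\perp b$ with $|v|\le T$ define, on functions of type $(p,q)$,
\[
V_vF=u(p,p+v)\,(\tau_vF)\,u(q+v,q).
\]
These operators are unitary, and $V_{-v}=V_v^{-1}$.

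\begin{lemma}\label{lem:phi}
There is a bounded function $\Phi$ of type $(p,q)$ that is localized in $[p,q]$, has a bounded inverse, and satisfies $V_v\Phi=\Phi$ for all these $v$.
\end{lemma}
\begin{proof}
Fix a unit vector $e\perp b$, and let $\mathcal V$ be the group generated by the $V_v$ with $v$ parallel to $e$. Take $V=V_{v_1}\cdots V_{v_j}\in\mathcal V$ and put $w=v_1+\dots+v_j$. Let $F$ be the product of the transports $u$ along the chain $p,\ p+v_1,\ p+v_1+v_2,\dots,\ p+w$. It is a unitary steady line operator on $p+\R e$, and
\[
Vh(p,q)=F\,h(p+w,q+w)\,(\tau_bF)^*.
\]
Therefore $|Vh(p,q)-h(p,q)|=|F-U_bF|$. Proposition \ref{prop:uniform} gives
\[
\|Vh(p,q)-h(p,q)\|^2\le2B|b|^{1/9}\qquad\text{for all }V\in\mathcal V.
\]
Let $\Phi$ be the element of least norm in the closed convex hull of this orbit. It is $\mathcal V$-invariant and of type $(p,q)$, with $\|\Phi\|_\infty\le1$ and $\|\Phi-h(p,q)\|^2<1/N$.

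Next let $H\supseteq[p,q]$. If $e$ is parallel to $\partial H$, the whole orbit lies in $L^2_H$, and so does $\Phi$. Otherwise one of the vectors $v=\pm Te$ points strictly into $H$. The formula for $V_v$ defines a unitary operator on all matrix-valued $L^2$-functions. For cylindrical $\Phi'$ we have $V_v^j\Phi'\in L^2_H$ for large $j$, and $\|V_v^j\Phi'-\Phi\|=\|\Phi'-\Phi\|$. So again $\Phi\in L^2_H$. Thus $\Phi$ is localized in $[p,q]$.

By Lemma \ref{lem:local}, $\Phi$ is invariant under every isometry $R$ that fixes $p$ and $q$. These act transitively on the directions orthogonal to $b$, and $\tau_RV_v\tau_R^{-1}=V_{Rv}$. Hence $V_v\Phi=\Phi$ for all admissible $v$.

In particular $|\det\Phi|$ is invariant under $\tau_v$. It is also gauge invariant, so it is constant by Lemma \ref{lem:local} and (V). The constant is not zero, because $\|\Phi-h(p,q)\|_\op<1$ with positive probability. So $\Phi^{-1}$ is bounded.
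\end{proof}

Call a triangle $x,y,z$ with sides at most $T$ \emph{flat} if $u(x,y)u(y,z)u(z,x)=1$. This does not depend on the order of the vertices.

\begin{lemma}\label{lem:flat}
Every triangle of diameter at most $T/2$, degenerate or not, is flat.
\end{lemma}
\begin{proof}
\emph{Step 1: Isosceles triangles.} Consider $p,\ p+v,\ p+w$ with $|v|=|w|$ and all sides at most $T$. Put
\[
Z=u(p,p+v)\,u(p+v,p+w)\,u(p+w,p).
\]
Since $d\ge3$, we can choose the short vector $b$ orthogonal to $v$ and $w$. Lemma \ref{lem:phi} gives
\[
\Phi=V_vV_{w-v}V_{-w}\Phi=Z\,\Phi\,(\tau_bZ)^{-1},\qquad\text{that is,}\qquad Z=\Phi\,(\tau_bZ)\,\Phi^{-1}.
\]
Iterating in both directions, we find for each $j\in\Z$ that $Z=\Phi_j(\tau_{jb}Z)\Phi_j^{-1}$ with $\Phi_j$ localized in $[p,p+jb]$.

Let $H$ be a half-space whose boundary contains $p$ and is not parallel to $b$. For a suitable $j$, both $[p,p+jb]$ and the triangle translated by $jb$ lie in $H$. So $Z\in L^2_H$, and likewise $Z\in L^2_{H'}$. By Lemma \ref{lem:local} and \eqref{eq:generate}, $Z$ is invariant under all isometries fixing $p$. One of these exchanges $p+v$ and $p+w$. Hence $Z=Z^{-1}$, and the eigenvalues of $Z$ are $\pm1$.

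The function $|Z-1|^2=2-2\re\tr Z$ is gauge invariant and $\tau_b$-invariant, hence constant. By Lemma \ref{lem:u} and the definition of $\omega$, we have $\|Z-1\|\le7\omega(3T)<N^{-1/2}$. So $-1$ is not an eigenvalue, and $Z=1$.

\emph{Step 2: General triangles.} A triangle is flat if there is a point $o$ that forms a flat triangle with each of its sides. Indeed, then $u(x,y)=u(x,o)u(o,y)$ for each side. Taking for $o$ the circumcentre, we see that every nondegenerate triangle with sides and circumradius at most $T$ is flat.

Now let $x,y,z$ be distinct points with diameter at most $T/2$. (If two of them coincide, there is nothing to prove.) Choose a plane containing them, and let $o$ lie at distance $T/2$ from $x$ in a direction orthogonal to this plane. Each of the three triangles with apex $o$ has sides at most $T$ and height at least $T/2$ over its base. Its circumradius is the product of the two sides at $o$ divided by twice this height, so it is at most $T$. These three triangles are flat, and therefore so is $x,y,z$.
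\end{proof}

\begin{proposition}\label{prop:flat}
There are $G$-valued functions $u(x,y)$, for all $x,y\in\R^d$, with the following properties.
\begin{enumerate}
\item $u(x,y)$ has type $(x,y)$ and is localized in $[x,y]$, and $\tau_\phi u(x,y)=u(\phi x,\phi y)$.
\item $u(x,y)u(y,z)=u(x,z)$ for all $x,y,z$.
\item $\|u(x,y)-h(x,y)\|\to0$ as $|x-y|\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Keep $u(x,y)$ for $|x-y|\le T/2$. For longer segments define it as the product over a subdivision into pieces of at most this length. By Lemma \ref{lem:flat} the product does not depend on the subdivision. Property 2 follows by cutting a triangle into small similar ones. Properties 1 and 3 come from Lemma \ref{lem:u}.

It remains to show that $u$ takes values in $G$. Every closed subgroup of a compact Lie group is the stabilizer of a vector in some finite-dimensional representation \cite[Chapter III, \S4]{BtD}. So let $\rho$ be a unitary representation of $U(N)$ with a unit vector $\xi$ whose stabilizer is $G$. Put $\Xi(y)=\rho(u(0,y))\xi$. Then
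\[
\E\bigl(\Xi(x),\Xi(y)\bigr)=\E\bigl(\xi,\rho(u(x,y))\xi\bigr)=:C(|x-y|).
\]
If $0\in\partial H$ and $y\in H$, then $\Xi(y)\in L^2_H$, and $\theta_H\Xi(y)$ is the value of $\Xi$ at the mirror point. By (P) and Lemma \ref{lem:radial} with $A=0$, the function $C$ is constant on $(0,\infty)$. Since $h(x,y)$ fixes $\xi$, property 3 gives $C(0+)=1$. Hence $\rho(u(x,y))\xi=\xi$, that is, $u(x,y)\in G$.
\end{proof}

\subsection{Gauge Fixing}

\begin{proposition}\label{prop:gauge}
There is a measure $\lambda$ on $\Ab$ with the following properties.
\begin{enumerate}
\item $\lambda$ and $\mu$ agree on gauge-invariant cylindrical functions.
\item $\lambda$ satisfies \textup{(E)} and \textup{(P)}.
\item Under $\lambda$, the transport along $[x,y]$ tends to $1$ in $L^2$ as $|x-y|\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k(x,y)=u(0,x)\,h(x,y)\,u(y,0)$. The laws of these variables on graphs are consistent and define a measure $\lambda$. On each graph $k$ is a gauge transform of $h$, which gives 1. Flatness gives $|k(x,y)-1|=|h(x,y)-u(x,y)|$, hence 3.

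A constant gauge transform conjugates all $k(x,y)$ simultaneously. So $\lambda$ is invariant under simultaneous conjugation, and so is its image under any isometry $\phi$. By flatness,
\[
\tau_\phi k(x,y)=u(\phi0,0)\,k(\phi x,\phi y)\,u(\phi0,0)^{-1}.
\]
Thus the two measures agree on conjugation-invariant cylindrical functions, and therefore they are equal. This proves (E).

Suppose $0\in\partial H$ and $x,y\in H$. Then $k(x,y)\in L^2_H$, and $\theta_Hk(x,y)$ is the value of $k$ at the mirror points. So $\lambda$ inherits (P) for such $H$ from $\mu$. By (E) it has (P) for all $H$.
\end{proof}

\section{Determination of the Measure}\label{sec:class}

\subsection{Independence}

We now work in $L^2(\lambda)$ and write $k$ for the coordinate on $\Ab$. The results of Section \ref{sec:rp} apply to $\lambda$. For a finite-dimensional unitary representation $\rho$ of $G$ put
\[
M_\rho(t)=\EI\,\rho(k(x,y)),\qquad|x-y|=t.
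\]
By (E) this does not depend on the segment. By Proposition \ref{prop:gauge}, $k(x,y)$ is $L^2$-continuous when $x$ and $y$ move along a fixed line. In particular $M_\rho$ is $L^2$-continuous.

\begin{lemma}\label{lem:decouple}
Let $[x,y]\subset H$ be neither parallel nor perpendicular to $\partial H$. Then
\[
\EI\bigl[F\,\rho(k(x,y))\bigr]=\EI[F]\;M_\rho(|x-y|)
\]
for every bounded scalar $F\in L^2_{H'}$. Moreover, $M_\rho(s+t)=M_\rho(s)M_\rho(t)$.
\end{lemma}
\begin{proof}
By continuity we may shorten the segment and assume that it lies in the interior of $H$. Let $f$ be a matrix entry of $\rho(k(x,y))-M_\rho(|x-y|)$, and let $e$ be the inner unit normal of $H$. Then $f=\tau_{t_0e}f_0$ for some $t_0>0$ and some $f_0\in L^2_H$ that is localized in a line not parallel to $e$.

By Lemma \ref{lem:lines} the functions $\tau_{te}f_0$, $t\ge0$, are pairwise orthogonal. By Bessel's inequality, $C(t)=\langle\theta_Hf_0,\tau_{te}f_0\rangle$ vanishes for all but countably many $t$. By (P) the kernel $C(s+t)$ is positive semidefinite, so $C$ is continuous on $(0,\infty)$ by \eqref{eq:laplace}. Hence $\langle\theta_Hf,f\rangle=C(2t_0)=0$.

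The Schwarz inequality for the form in (P) now shows that $f$ is orthogonal to $\theta_HL^2_H=L^2_{H'}$. Since all invariant functions lie in $L^2_{H'}$, the first claim follows. For the second, cut a segment of length $s+t$ by an oblique hyperplane.
\end{proof}

The edges of a knotted graph cannot be separated from one another by hyperplanes. We therefore remove them gradually, starting from the outside.

\begin{proposition}\label{prop:indep}
For every graph with edges $e_1,\dots,e_n$ and all unitary representations $\rho_1,\dots,\rho_n$,
\[
\EI\bigotimes_i\rho_i(k(e_i))=\bigotimes_iM_{\rho_i}(|e_i|).
\]
\end{proposition}
\begin{proof}
By continuity we may shorten the edges and assume that they are pairwise disjoint. Parametrize $e_i$ by arc length. For $0\le s_i\le t_i\le|e_i|$ put
\[
Q(s,t)=\EI\bigotimes_iM_{\rho_i}(s_i)\;\rho_i\bigl(k(e_i[s_i,t_i])\bigr)\;M_{\rho_i}(|e_i|-t_i).
\]
This is $L^2$-continuous in $(s,t)$. The parameters for which $Q(s,t)$ equals the left side of the claim form a compact set. It is nonempty, since it contains $s_i=0$, $t_i=|e_i|$. Choose a point in it that minimizes $\sum_i(t_i-s_i)$.

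Suppose the minimum is positive. The convex hull of the nondegenerate segments $e_i[s_i,t_i]$ is a polytope. Take one of its vertices. It is an endpoint of one of these segments and lies on no other. The linear functions whose maximum on the polytope is attained only at this vertex form a nonempty open set. Choose one whose gradient is not parallel to that segment.

A level slightly below the maximum bounds a half-space $H$ which meets the segments only in a short end piece of the chosen one. This piece is oblique to $\partial H$, and everything else lies in $H'$. By Lemma \ref{lem:decouple} we may replace the transport along this piece by its conditional mean without changing $Q$. By the semigroup property the result is again of the form $Q(s',t')$, with a smaller total length. This contradicts minimality.

So $s_i=t_i$ for all $i$, and then $Q(s,t)$ is the right side of the claim.
\end{proof}

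\subsection{The Classification}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $G$ be a compact Lie group. A measure on $\Ab/\Gb$ is physical and regular if and only if it is the length measure $\mu_\nu$ of a symmetric semigroup $\nu$ on $G$.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{lem:easy}. For the other, let $\mu$ be physical and regular, and take $\lambda$ from Proposition \ref{prop:gauge}.

\emph{Step 1: A random semigroup.} For rational $t>0$ let $\nu_t$ be the regular conditional law of $k(x,y)$, $|x-y|=t$, given the invariant events. Its Fourier coefficients are the $M_\rho(t)$. By (E) and Lemma \ref{lem:decouple}, almost surely all $\nu_t$ are invariant under inversion and $\nu_s*\nu_t=\nu_{s+t}$.

In the defining representation the $M(t)$ are Hermitian contractions, and $M(s+t)=M(t/2)M(s)M(t/2)\le M(t)$. So $\tr M(t)$ increases as $t\downarrow0$. Its mean tends to $1$, hence $\tr M(t)\to1$ and $\nu_t\to\delta_1$ almost surely.

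The Wasserstein distance between $\nu_{t+s}$ and $\nu_t$ is at most $\int|g-1|\,d\nu_s(g)$. So $\nu$ extends almost surely to a symmetric semigroup on $[0,\infty)$. By $L^2$-continuity, the Fourier coefficients of $\nu_t$ are the $M_\rho(t)$ for each real $t$. By Proposition \ref{prop:indep} and the Peter-Weyl theorem, the conditional law of $k$ on any graph is $\bigotimes_e\nu_{|e|}$.

\emph{Step 2: Removing the randomness.} Let $f$ be a gauge-invariant cylindrical function. The averages in \eqref{eq:neumann} have the same law under $\lambda$ as under $\mu$. So (V) gives
\begin{equation}\label{eq:as}
\int f\,d\mu_\nu=\EI f=\int f\,d\mu\qquad\text{almost surely.}
\end{equation}
There are countably many combinatorial types of graphs. For each type choose a countable dense set of gauge-invariant continuous functions. Also choose countably many graphs of that type whose vectors of edge lengths are dense among those that occur. Outside a single null set, \eqref{eq:as} holds for all these choices.

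The left side of \eqref{eq:as} is continuous in $f$, and it depends on a graph of given type only through the edge lengths, continuously. So all realizations of $\nu$ outside the null set define the same measure $\mu_\nu$. Applying \eqref{eq:as} to an arbitrary $f$ shows that this measure is $\mu$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:noforce}
Let $d\ge3$ and let $\mu$ be physical and regular.
\begin{enumerate}
\item For every unitary representation $\rho$ with character $\chi_\rho$ there are $\kappa_1,\dots,\kappa_{\dim\rho}\ge0$ such that
\[
\E\,\chi_\rho(h(\alpha))=\sum_ie^{-\kappa_iL}
\]
for all simple closed polygons $\alpha$ of length $L$. The static potential
\[
-\lim_{t\to\infty}\frac1t\log\E\,\chi_\rho\bigl(h(\text{$r\times t$ rectangle})\bigr)=2\min_i\kappa_i
\]
does not depend on $r$. In particular, no representation obeys an area law.
\item Cylindrical functions over disjoint graphs are independent. On the Osterwalder-Schrader Hilbert space, the evolution over any positive time is the projection onto the vacuum.
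\end{enumerate}
\end{corollary}
\begin{proof}
The matrices $\int\rho\,d\nu_t$ form a continuous semigroup of Hermitian contractions. They therefore equal $e^{-tK}$ with $K\ge0$, and the $\kappa_i$ are the eigenvalues of $K$. Independence holds by the definition of $\mu_\nu$. It gives $\langle\theta_HF,\tau_{te}F'\rangle=\overline{\E F}\;\E F'$ for scalar $F,F'\in L^2_H$, the inner normal $e$ and $t>0$.
\end{proof}

Following \cite{Le}, a holonomy field is \emph{stochastically continuous} if $h(\gamma_n)\to h(\gamma)$ in probability whenever $\gamma_n\to\gamma$ uniformly, with fixed endpoints and converging lengths. The two-dimensional Yang-Mills field has this property.

\begin{corollary}\label{cor:flat}
Let $d\ge3$ and let $\mu$ be physical. Each of the following conditions implies that $h(\alpha)=1$ almost surely for every closed polygon $\alpha$.
\begin{enumerate}
\item $\mu$ is regular, and the time translations act strongly continuously on gauge-invariant $L^2$-functions.
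\item $\mu$ is regular, and $1-\re\E\tr h(\alpha)=o(r)$ for squares $\alpha$ of side $r\to0$.
\item $\mu$ is stochastically continuous.
\end{enumerate}
If $\mu$ is the restriction of a stochastically continuous field on a larger class of rectifiable paths, then the conclusion holds for all loops in that class.
\end{corollary}
\begin{proof}
Stochastic continuity, applied to loops that shrink to their base point, implies (R). So in each case $\mu=\mu_\nu$, and we must show $\nu_t=\delta_1$.

1. Let $\alpha$ be a square of length $t$ in a plane orthogonal to the time direction. The variable $|h(\alpha)-1|$ is independent of its time translates and is their limit. So $|g-1|$ is constant on the support of $\nu_t$. This support contains $1$, because $\nu_t=\nu_{t/2}*\nu_{t/2}$ and $\nu_{t/2}$ is symmetric. So the constant is $0$.

2. The hypothesis gives $\sum_i\kappa_i=0$ in the defining representation.

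3. The holonomy of an $r\times1$ rectangle tends to $1$ as $r\to0$. This gives $\sum_ie^{-2\kappa_i}=N$ in the defining representation.

The last assertion follows by inscribing polygons.
\end{proof}

\section{The Yang-Mills Measure in Three and Four Dimensions}\label{sec:lattice}

Theorem \ref{thm:main} does not apply to irregular measures. We now show that the one supplied by Wilson's regularization has no dynamics either.

Let $G$ be connected. Consider periodic cubic lattices with spacing $a=2^{-j}\to0$ and side length tending to infinity. On each take the measure $\mathcal Z^{-1}e^{-S}\,d\mathrm{Haar}$ with the Wilson action
\[
S=\beta\sum_P|h(P)-1|^2,
\]
where $P$ runs over the plaquettes and $\beta=\beta(a)\ge0$. The physical scalings are $\beta\propto1/a$ for $d=3$ and $\beta\propto\log(1/a)$ for $d=4$. A \emph{dyadic graph} has dyadic rational vertices and edges parallel to the axes. It fits into the lattice for all small $a$.

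\begin{theorem}\label{thm:lattice}
Assume that $a\beta\to0$, or that $d=3$ and $a\beta$ is bounded. Then on every dyadic graph the law of the parallel transports converges weakly to the product of Haar measures. In particular, with the physical scaling in three or four dimensions, the continuum limit on these graphs is the Ashtekar-Lewandowski measure.
\end{theorem}

For single Wilson loops, the case $a\beta\to0$ is essentially the perimeter bound of Simon and Yaffe \cite{SY}. The three-dimensional case is borderline. For groups with a central $U(1)$, the corresponding decay of Wilson loops is the logarithmic bound of \cite{GJ,Fr,Ch}. Our proof needs no centre. It combines the decomposition into layers of Durhuus and Fr\"ohlich \cite{DF} with an argument of Mermin-Wagner type \cite{MW}.

\begin{proof}
Assign irreducible unitary representations $\rho_e$ to the edges, with $\rho=\rho_{e_0}$ nontrivial. We must show that $W=\E\bigotimes_e\rho_e(h(e))$ tends to $0$.

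\emph{Step 1: Layers.} Call the direction of $e_0$ vertical. The middle half of $e_0$ has some length $L$ and consists of $n=L/a$ links. Fix a finitely supported $\varphi:\Z^{d-1}\to\R$ with $\varphi(0)=1$. Let $D(\varphi)$ be the sum of $(\varphi(z)-\varphi(z'))^2$ over unordered pairs of neighbours.

Let $g_{i,z}$ be the variable on the $i$-th of these links, shifted horizontally by $az$. Let $\E'$ be the conditional expectation given all links except the $g_{i,z}$ with $\varphi(z)\ne0$. For small $a$, the only unconditioned links in the graph are the $g_{i,0}$. No plaquette contains vertical links of two different layers $i$, so the layers are conditionally independent. Hence
\[
\|W\|_\op\le\E\prod_{i=1}^n\|M_i\|_\op,\qquad M_i=\E'\rho(g_{i,0}).
\]

\emph{Step 2: One layer.} Fix $i$ and drop it from the notation. Let $w_z$ be the transport from the foot of the central link to the foot of the link $z$, along a horizontal lattice path that depends only on $z$, with $w_0=1$. For $\xi$ in the Lie algebra of $G$ with $|\xi|=1$, put $\xi_z=\varphi(z)w_z^{-1}\xi w_z$. Let $X$ generate the flow $g_z\mapsto e^{t\xi_z}g_z$.

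This flow preserves Haar measure and the conditioned links, so $\E'[Xf]=\E'[f\,XS]$ for smooth $f$. In particular $\E'XS=0$ and $\E'(XS)^2=\E'X^2S$. Take $f=\rho(g_0)v$ with a unit vector $v$. Then $d\rho(\xi)Mv=\E'[(f-Mv)\,XS]$, and therefore
\[
|d\rho(\xi)Mv|^2\le(1-|Mv|^2)\,\E'X^2S.
\]
Sum over an orthonormal basis of $\xi$'s, and let $J_i\ge0$ be the sum of the terms $\E'X^2S$. The Casimir eigenvalue $c_\rho$ is positive because $G$ is connected. We obtain $\|M_i\|_\op^2\le J_i/(J_i+c_\rho)$. If all $J_i$ are positive, then
\[
\prod_i\Bigl(1+\frac{c_\rho}{J_i}\Bigr)\ge c_\rho\sum_i\frac1{J_i}\ge\frac{c_\rho n^2}{\sum_iJ_i}.
\]
If some $J_i$ vanishes, so does $M_i$. By the Schwarz inequality we conclude that
\begin{equation}\label{eq:W}
\|W\|_\op^2\le\frac1{c_\rho n^2}\sum_i\E J_i.
\end{equation}

\emph{Step 3: The second derivative of the action.} Consider the vertical plaquette $P$ between neighbours $z,z'$, based at the foot of $z$. Let $b$ be the transport along its lower link, from $z$ to $z'$. The flow changes $h(P)$ into $e^{t\eta}h(P)e^{-t\xi_z}$, where $\eta=b\,\xi_{z'}b^{-1}$. Hence
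\[
X^2|h(P)-1|^2=-2\re\tr\bigl[(\xi_z^2-2\xi_z\eta+\eta^2)h(P)\bigr]\le2|\xi_z-\eta|^2+c_\varphi|h(P)-1|.
\]
Here and below $c_\varphi$ denotes constants that depend only on $\varphi$ and $G\subseteq U(N)$. With $Y=w_zbw_{z'}^{-1}$ we have
\[
|\xi_z-\eta|^2\le(\varphi(z)-\varphi(z'))^2+c_\varphi|Y-1|.
\]
Only finitely many pairs $z,z'$ contribute. For each of them, $Y$ is a product of a bounded number of conjugates of plaquette holonomies and their inverses. By symmetry, $\E|h(P)-1|$ is the same for all plaquettes. So \eqref{eq:W} gives
\begin{equation}\label{eq:W2}
\|W\|_\op^2\le\frac{a\beta\dim G}{c_\rho L}\,\Bigl(2D(\varphi)+c_\varphi\,\E|h(P)-1|\Bigr).
\end{equation}
This settles the case $a\beta\to0$.

\emph{Step 4: Three dimensions.} By passing to subsequences we may now assume $\beta\to\infty$. Let $v_\varepsilon$ be the Haar measure of $\{g:|g-1|\le\varepsilon\}$. Let $p$ be the number of plaquettes, which for $d=3$ equals the number of links. Restricting every link to that set gives $\mathcal Z\ge(v_\varepsilon e^{-16\beta\varepsilon^2})^p$. Jensen's inequality gives $\E S\le\log\E e^S=-\log\mathcal Z$. Thus
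\[
\E|h(P)-1|^2\le16\varepsilon^2+\beta^{-1}\log(1/v_\varepsilon),
\]
and so $\E|h(P)-1|\to0$. By \eqref{eq:W2}, $\limsup\|W\|_\op^2$ is at most $D(\varphi)$ times a constant independent of $\varphi$. Since $\Z^2$ is recurrent, $\inf_\varphi D(\varphi)=0$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The following examples show what the hypotheses of Theorem \ref{thm:main} contribute.

\begin{itemize}
\item \emph{Dimension.} For $d=2$ the Yang-Mills measure is physical and regular and obeys an area law. Our proof uses that a line has a transverse plane and that a plane has a normal.

\item \emph{Rotations.} Let $G=U(1)$. Put independent Yang-Mills fields on the coordinate planes of $\R^d$, and let $h(\alpha)$ be the product of the holonomies of the projections of $\alpha$. This field is regular, ergodic, invariant under translations and the symmetries of the cube, and reflection positive for coordinate hyperplanes. Coordinate rectangles obey an exact area law. So these weaker symmetries do not exclude confinement.

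\item \emph{The form of positivity.} Let $G=SO(d+2)$, and take the constant connection whose $i$-th component generates the rotations of the $(i,d+1)$-plane. It is not flat. Its gauge orbit is fixed by all isometries, since $R\in O(d)$ acts on it as conjugation by $\operatorname{diag}(R,1,\det R)$. The point mass at this orbit satisfies (E), (V), (R) and positivity for gauge-invariant functions. So (P) cannot be weakened to this without a condition such as the one in Proposition \ref{prop:weak}.

\item \emph{Regularity.} For nontrivial $G$, the measure $\mu_0$ is physical but not regular.
\end{itemize}

Two questions remain open. We have not classified the irregular physical measures. We have also not described transports along curved edges in the absence of continuity.

For the programme of \cite{ALMMT1,Fl} the conclusion is the following. In dimension three and higher, a regular physical measure carries no interaction, and the lattice limit is the kinematical measure. A gauge theory with a force between charges can therefore satisfy the axioms only if its holonomies fail to be group-valued random variables, or fail to approach the identity on short loops.

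\appendix
\section{Positivity for Gauge-Invariant Functions}

In \cite{ALMMT2,AMMT} reflection positivity is required only for gauge-invariant functions. Call a connection on a connected graph \emph{generic} if it is fixed only by the constant gauge transforms with value in the centre $Z(G)$. For abelian $G$ every connection is generic. For connected $G$, Haar-almost every pair of elements generates a dense subgroup. So in that case almost every connection on a graph with two independent loops is generic, provided its law is absolutely continuous.

\begin{proposition}\label{prop:weak}
Let $\mu$ be gauge invariant and satisfy \textup{(E)}. Suppose that $\mu$-almost every connection is generic on some connected graph $\Gamma_*$ contained in a hyperplane. If \textup{(P)} holds for gauge-invariant functions, then it holds for all functions.
\end{proposition}
\begin{proof}
By (E) we may assume $\Gamma_*\subset\partial H$. Let $F$ be cylindrical over a graph $\Gamma\subset H$. Enlarge $\Gamma$ so that $\Gamma_0=\Gamma\cap\partial H$ is a connected graph containing $\Gamma_*$. Averaging $F$ over the gauge transforms at the vertices outside $\partial H$ does not change $\langle\theta_HF,F\rangle$, because these vertices and their mirror images can be transformed independently. So assume that $F$ is invariant under them.

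Let $\mathcal K$ be the group of gauge transforms of $\Gamma_0$ modulo the constant central ones. It acts on connections modulo gauge transforms outside $\partial H$, and this action commutes with the reflection. It acts freely on the generic connections of $\Gamma_0$, which have full measure. A continuous action of a compact Lie group on a compact metric space has a Borel cross-section. Hence there is a measurable map $\kappa$ with values in $\mathcal K$, depending only on the restriction to $\Gamma_0$, such that $\kappa(h\cdot g)=g^{-1}\kappa(h)$.

For $g\in\mathcal K$ the function $F_g(h)=F(h\cdot\kappa(h)g)$ is gauge invariant and lies in $L^2_H$. The reflection does not change $\kappa$. By the invariance of Haar measure and the gauge invariance of $\mu$,
\[
\langle\theta_HF,F\rangle=\int_{\mathcal K}\langle\theta_HF_g,F_g\rangle\,dg\ge0.\qedhere
\]
\end{proof}

\end{document}
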